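\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\title{A Short Proof of the Entropy Formula\\ for an Overlapping Dynamical System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Barnsley, Harding and Vince uses the two critical itineraries of an overlapping dynamical system to give (1) a conjugate map of constant slope and (2) the topological entropy. We derive the entropy formula, and a semiconjugacy to the same constant slope map, from one elementary inequality. Assertion (1) is false as stated. We give a counterexample and prove the conjugacy in exactly the cases where it holds. These include every map whose expansion constant $s$ satisfies $s^3>s+1$, and this bound is sharp.
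\end{abstract}

\section{Introduction}\label{secIntro}

Since the work of Parry \cite{parry} and of Milnor and Thurston \cite{MT}, piecewise monotone interval maps have been studied by comparison with maps of constant slope. This paper gives a short way to make the comparison for expanding maps with two increasing branches, also known as Lorenz maps.

Let $0<q<1$, and let $g_0:[0,q]\to[0,1]$ and $g_1:[q,1]\to[0,1]$ be continuous functions with the following properties:
\begin{enumerate}
\item $g_0(0)=0$, $g_1(1)=1$ and $0<g_1(q)<g_0(q)<1$;
\item for some $s>1$, we have $g_i(y)-g_i(x)\ge s(y-x)$ whenever $x<y$ lie in the domain of $g_i$.
\end{enumerate}
Following \cite{BHV}, each of the maps
\[
T^-(x)=\begin{cases} g_0(x)&\text{if } x\le q\\ g_1(x)&\text{if } x>q\end{cases}
\qquad\text{and}\qquad
T^+(x)=\begin{cases} g_0(x)&\text{if } x<q\\ g_1(x)&\text{if } x\ge q\end{cases}
\]
is called an {\bf overlapping} dynamical system. Let $\alpha$ and $\beta$ be the itineraries of $q$ under $T^-$ and $T^+$, let $r$ be the least solution $t\in[0,1)$ of
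\begin{equation}\label{eqRoot}
\sum_{n=0}^\infty\alpha_nt^n=\sum_{n=0}^\infty\beta_nt^n,
\end{equation}
and let $p=(1-r)\sum\alpha_nr^n$. The main theorem of Barnsley, Harding and Vince \cite[Theorem 6.5]{BHV} asserts that
\begin{itemize}
\item[(1)] $T^\pm$ is topologically conjugate to the uniform system $U^\pm_{r,p}$, which has slope $1/r$ and discontinuity $p$, and
\item[(2)] the topological entropy of $T^\pm$ is $-\ln r$.
\end{itemize}
Theorem~\ref{thmMain} proves (2) in full, and constructs a monotone semiconjugacy to $U^\pm_{r,p}$ for every overlapping system. {\it Assertion (1) cannot be proved as stated, because it is false}; see Example~\ref{exCounter}. Theorem~\ref{thmConj} gives a necessary and sufficient condition for (1), and shows that (1) holds whenever $s>\rho$, where $\rho=1.3247\ldots$ is the real root of $\rho^3=\rho+1$. The counterexample has $s=\rho$.
\medskip

The entropy formula for Lorenz maps goes back to Glendinning and Hall \cite{GH}. The shortest earlier proof known to us is the kneading argument of \cite{MT}; for discontinuous maps see Rugh and Tan \cite{RT} and the compact account of its counting identities by Oliveira \cite{oliveira}. That argument sums the jumps of a formal power series over all preimages of $q$ to get the kneading identity. It then converts the generating function of the preimages into that of the laps, and shows that the latter is singular at its radius of convergence. The semiconjugacy comes from a further passage to the limit. Alsed\`a and Misiurewicz \cite{AM} obtain a semiconjugacy without kneading theory, but not equation~(\ref{eqRoot}). The argument in \cite{BHV} characterizes the set of all itineraries, proves a criterion for fractal homeomorphisms, and quotes the entropy of a uniform system.

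None of these steps is needed here, and no result from dynamics is quoted. We read the itinerary of $x$ as a number $h_t(x)$ in base $1/t$, and let $G(t)$ be the signed gap between the images under $h_t$ of the two sides of $q$. If the orbits of $x<y$ first lie on different sides at time $k$, then
\[
h_t(y)-h_t(x)\ge t^k\,G(t).
\]
While the gap is open, this inequality makes $h_t$ monotone and bounds the entropy above by packing. The gap closes at $t=r$. There $h_t$ becomes continuous, and covering bounds the entropy below.

The function $h_t$ is, up to normalization, the invariant coordinate of \cite{MT}. The idea of increasing $t$ until the two images first meet is taken from \cite[Lemma 6.1]{BHV}, and the picture for $t<r$ also appears in \cite{RT,SSV}. Our simplification is to use the size of the gap, so that one inequality gives the monotonicity, the existence of $r$ and the upper bound on entropy. That renormalization can obstruct conjugacy is known: Glendinning \cite{glendinning} gave a criterion in terms of kneading sequences, and Barnsley, Steiner and Vince \cite{BSV} characterized the critical itineraries of uniform systems. Section~\ref{secConj} treats the same obstruction directly.
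\medskip

Section~\ref{secItin} contains the definitions and two elementary facts about itineraries. The gap is the subject of Section~\ref{secGap}. The main theorem is stated and proved in Section~\ref{secEntropy}, and the question of conjugacy is settled in Section~\ref{secConj}.

\section{Itineraries}\label{secItin}

Throughout, $T$ is one of $T^-$ and $T^+$, and $M_i$ is the set on which $T$ is defined by $g_i$. Thus $M_0$ and $M_1$ partition $[0,1]$. The shift on $\{0,1\}^\infty$ is denoted by $S$, and $\overline{w}=www\cdots$.

\begin{definition}
The {\bf itinerary} of $x$ is the string $\tau(x)=\omega_0\omega_1\cdots$ determined by $T^n(x)\in M_{\omega_n}$. The {\bf critical itineraries} $\alpha$ and $\beta$ are the itineraries of $q$ under $T^-$ and $T^+$, respectively. An {\bf $n$-cylinder} is a nonempty set consisting of all points whose itineraries begin with a given word of length $n$. If $N_n$ is the number of $n$-cylinders, then the {\bf topological entropy} of $T$ is, as in \cite{BHV}, the limit of $\frac1n\ln N_n$.
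\end{definition}

\begin{lemma}\label{lemItin} \leavevmode
\begin{enumerate}
\item $N_n\ge s^n$. If $x<y$, then there is a least $k$ with $\tau(x)_k\ne\tau(y)_k$, called the {\bf separation time}, and $T^k(x)\in M_0$, $T^k(y)\in M_1$.
\item Symbol by symbol, $\tau(x)\to\alpha$ as $x\to q^-$, and $\tau(x)\to\beta$ as $x\to q^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x<y$ lie in the same $n$-cylinder, then $1\ge T^n(y)-T^n(x)\ge s^n(y-x)$. So an $n$-cylinder has diameter at most $s^{-n}$, and $T^n$ preserves order on it. This gives statement 1.

Let $z_n=(T^-)^n(q)$. Assume that $T^n(x)$ tends to $z_n$ from strictly below as $x\to q^-$, which is true for $n=0$. Then, for $x$ near $q$, we have $T^n(x)<q$ if $z_n\le q$, and $T^n(x)>q$ if $z_n>q$. Hence $\tau(x)_n=\alpha_n$, and applying $g_{\alpha_n}$ gives the assumption for $n+1$. The proof for $\beta$ is symmetric.
\end{proof}

\begin{definition}
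For $0\le t<1$, $i\in\{0,1\}$ and $\omega\in\{0,1\}^\infty$, let
\[
L_i(y)=ty+i(1-t),\qquad \pi_t(\omega)=(1-t)\sum_{n=0}^\infty\omega_nt^n,\qquad h_t=\pi_t\circ\tau .
\]
If $1-t<p<t$, then the {\bf uniform} systems $U^\pm_{t,p}$ are the overlapping systems with branches $L_0^{-1},L_1^{-1}$ and discontinuity $p$.
\end{definition}

The function $h_t$ maps $[0,1]$ into itself and fixes $0$ and $1$. Since $\pi_t(\omega)=L_{\omega_0}(\pi_t(S\omega))$,
\begin{equation}\label{eqFunc}
h_t=L_i\circ h_t\circ g_i\quad\text{on } M_i .
\end{equation}
Consequently, if $x$ and $y$ lie in the same $n$-cylinder, then
\begin{equation}\label{eqScale}
h_t(y)-h_t(x)=t^n\big(h_t(T^ny)-h_t(T^nx)\big).
\end{equation}

\section{The Gap}\label{secGap}

\begin{definition}
The {\bf gap} at $t\in[0,1)$ is $\displaystyle G(t)=\inf_{M_1}h_t-\sup_{M_0}h_t$.
\end{definition}

Clearly $G(0)=1$. The function $G$ is continuous, because $|\frac{d}{dt}\pi_t(\omega)|\le 1/(1-t)$ for every $\omega$.

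\begin{lemma}\label{lemGap}
If $G(t)\ge0$, then $h_t$ is nondecreasing, $G(t)=\pi_t(\beta)-\pi_t(\alpha)$, and
\begin{equation}\label{eqPack}
(N_n-1)\,t^n\,G(t)\le1\quad\text{for all } n.
\end{equation}
\end{lemma}

\begin{proof}
If $x<y$ have separation time $k$, then Lemma~\ref{lemItin} and (\ref{eqScale}) give
\[
h_t(y)-h_t(x)\ge t^k\,G(t).
\]
So $h_t$ is nondecreasing. Statement 2 of Lemma~\ref{lemItin} then shows that $\sup_{M_0}h_t=\pi_t(\alpha)$ and $\inf_{M_1}h_t=\pi_t(\beta)$. Now choose one point from each $n$-cylinder. Any two of them have separation time less than $n$, so their images in $[0,1]$ are at least $t^nG(t)$ apart. This gives (\ref{eqPack}).
\end{proof}

\begin{lemma}\label{lemRoot}
The function $G$ has a least zero $r\in(0,1)$ and is positive on $[0,r)$. Moreover, $r$ is the least solution of (\ref{eqRoot}) in $[0,1)$.
\end{lemma}

\begin{proof}
Since $N_n\ge s^n$, inequality (\ref{eqPack}) rules out $G(t)>0$ when $t>1/s$. As $G$ is continuous and $G(0)=1$, the first statement follows. The second holds because $G(t)=\pi_t(\beta)-\pi_t(\alpha)$ on $[0,r]$.
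\end{proof}

\section{Entropy and the Uniform System}\label{secEntropy}

From now on $r$ is as in Lemma~\ref{lemRoot}, the maps $L_i$ have slope $r$, and
\[
h=h_r,\qquad p=\pi_r(\alpha)=\pi_r(\beta).
\]

\begin{lemma}\label{lemCont}
The function $h$ is a continuous nondecreasing map of $[0,1]$ onto itself, and $h(q)=p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemGap}, $h$ is nondecreasing. Let $j(x)\in[0,1]$ be its jump at $x$. Both one-sided limits at $q$ equal $p$ by Lemma~\ref{lemItin}, so $h(q)=p$ and $j(q)=0$. If $x\ne q$, then (\ref{eqFunc}) and the continuity of $g_i$ give $j(x)\le r\,j(Tx)$. Therefore $\sup j\le r\sup j$, and $j=0$. Being continuous and fixing $0$ and $1$, the function $h$ is onto.
\end{proof}

\begin{theorem}\label{thmMain}
Let $T$ be any overlapping dynamical system, let $r$ be the least solution of (\ref{eqRoot}) in $[0,1)$, and let $p=(1-r)\sum\alpha_nr^n$.
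\begin{enumerate}
\item The topological entropy of $T$ is $-\ln r$.
\item We have $1-r<p<r$. The continuous nondecreasing surjection $h$ is a semiconjugacy to $U^\pm_{r,p}$, in the sense that $h(q)=p$ and
\begin{equation}\label{eqSemi}
h\circ g_i=L_i^{-1}\circ h\quad\text{on the domain of } g_i,\qquad i=0,1.
\end{equation}
In particular, $h\circ T^\pm=U^\pm_{r,p}\circ h$ at $q$ and at every $x$ with $h(x)\ne p$. If $h$ is injective, then it is a topological conjugacy from $T^\pm$ to $U^\pm_{r,p}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The images under $h$ of the $n$-cylinders cover $[0,1]$, and each has diameter at most $r^n$ by (\ref{eqScale}). Together with (\ref{eqPack}), this gives
\[
r^{-n}\le N_n\le 1+\frac{t^{-n}}{G(t)}\qquad\text{for } 0<t<r .
\]
Since $t$ can be taken arbitrarily close to $r$, we obtain $\frac1n\ln N_n\to-\ln r$.

The string $S\alpha$ is the itinerary of $g_0(q)<1$ under $T^-$. By Lemma~\ref{lemItin} it differs from $\overline1$, the itinerary of $1$. Hence $p=r\,\pi_r(S\alpha)<r$, and symmetrically $p>1-r$. Equation (\ref{eqSemi}) is (\ref{eqFunc}), extended to $q$ by continuity. Finally, if $h(x)\ne p$, then monotonicity puts $h(x)$ on the same side of $p$ as $x$ is of $q$.
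\end{proof}

\section{Topological Conjugacy}\label{secConj}

It remains to decide when the semiconjugacy is a conjugacy. Let $[a,b]=h^{-1}(p)$, so that $a\le q\le b$.

\begin{lemma}\label{lemFibre}
If $h$ is not injective, then $a<q<b$, the point $p$ is periodic under both $U^-_{r,p}$ and $U^+_{r,p}$, and its respective least periods $m$ and $n$ satisfy $s^{-m}+s^{-n}\ge1$.
\end{lemma}

\begin{proof}
Let $x<y$ satisfy $h(x)=h(y)$ and have separation time $k$. Then $T^kx\le q\le T^ky$, and by (\ref{eqScale}) the distinct points $T^kx$ and $T^ky$ have the same image under $h$. This image must be $p$, so $a<b$. By symmetry we may assume that $a<q$.

Write $U=U^-_{r,p}$ and $J_k=(T^-)^k([a,q])$. Suppose that $J_k$ is an interval of length at least $s^k(q-a)$ on which $h$ has the constant value $U^k(p)$. By (\ref{eqSemi}) this is true for $k=1$. If $U^k(p)\ne p$, then $J_k$ does not contain $q$, and Theorem~\ref{thmMain} gives the same statement for $k+1$. The lengths cannot grow forever, so there is a least $m\ge1$ with $U^m(p)=p$, and then $J_m\subseteq[a,b]$. Thus
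\[
q-a\le s^{-m}(b-a).
\]
In particular $q<b$, and the same argument for $T^+$ gives $b-q\le s^{-n}(b-a)$. Now add the two inequalities.
\end{proof}

\begin{theorem}\label{thmConj}
For an overlapping dynamical system $T$, the following are equivalent.
\begin{enumerate}
\item $T$ is topologically conjugate to $U^-_{r,p}$ or to $U^+_{r,p}$.
\item $h$ is injective, and hence conjugates $T^\pm$ to $U^\pm_{r,p}$.
\item $\pi_r(S^k\alpha)\ne p$ for every $k$ such that $\alpha_k=1$.
\end{enumerate}
All three hold if $s^3>s+1$, or if $p$ fails to be periodic under one of $U^\pm_{r,p}$.
\end{theorem}

\begin{proof}
$(1\Leftrightarrow2)$ Clearly 2 implies 1. Conversely, let $\phi$ be a conjugacy from $T$ to a uniform system of slope $1/r$. The reflection $y\mapsto1-y$ takes such a system to another one, so we may assume that $\phi$ is increasing. Since $\phi$ takes the discontinuity to the discontinuity, $\phi=L_i\circ\phi\circ g_i$ on $M_i\setminus\{q\}$, and by continuity on $M_i$. Comparison with (\ref{eqFunc}) gives $\sup|\phi-h|\le r\sup|\phi-h|$. So $h=\phi$.

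$(2\Leftrightarrow3)$ Let $z_k=(T^-)^k(q)$. By (\ref{eqSemi}) and induction, $h(z_k)=\pi_r(S^k\alpha)$. If $h$ is injective and $\alpha_k=1$, then $z_k>q$ and so $h(z_k)>p$. If $h$ is not injective, then $a<q$. Let $k$ be the separation time of $a$ and $q$ under $T^-$, so that $\alpha_k=1$ and $(T^-)^k(a)\le q<z_k$. By (\ref{eqSemi}), $h$ has the same value at $(T^-)^k(a)$ and at $z_k$, and therefore $h(z_k)=p$.

For the last statement, assume that $h$ is not injective, so that $p$ has periods $m$ and $n$ as in Lemma~\ref{lemFibre}. Both are at least $2$, because $U^+_{r,p}(p)<p<U^-_{r,p}(p)$. If $m=2$, then $p=L_0L_1(p)$, so $p=r/(1+r)$. If $n=2$, then $p=L_1L_0(p)$, so $p=1/(1+r)$. These cannot both hold. Hence $s^{-2}+s^{-3}\ge1$, that is, $s^3\le s+1$.
\end{proof}

The final example shows that conjugacy can fail, and that the bound on $s$ cannot be improved.

\begin{example}\label{exCounter}
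Let $\rho$ be the real root of $\rho^3=\rho+1$. Choose $0=x_0<x_1<\dots<x_{10}=1$ so that the lengths $x_j-x_{j-1}$ are proportional to
\[
1,\ \rho,\ 1,\ \rho^2,\ \rho,\ \rho,\ 1,\ \rho^2,\ \rho^2,\ 1 .
\]
Let $q=x_6$, and let $g_0$ and $g_1$ be affine between consecutive points $x_j$, with the values
\[
\begin{array}{c|ccccccc}
x&x_0&x_1&x_2&x_3&x_4&x_5&x_6\\ \hline
g_0&x_0&x_3&x_4&x_5&x_7&x_8&x_9
\end{array}
\qquad
\begin{array}{c|ccccc}
x&x_6&x_7&x_8&x_9&x_{10}\\ \hline
g_1&x_1&x_2&x_5&x_7&x_{10}
\end{array}
\]
The slopes on the first, eighth and tenth intervals are $\rho+2$, $\rho+1$ and $2\rho^2+1$. All other slopes equal $\rho$. So $T^\pm$ are overlapping dynamical systems with $s=\rho$. The orbits of $q$ are
\[
\begin{aligned}
T^-:&\quad x_6\mapsto x_9\mapsto x_7\mapsto x_2\mapsto x_4\mapsto x_7,\\
T^+:&\quad x_6\mapsto x_1\mapsto x_3\mapsto x_5\mapsto x_8\mapsto x_5 .
\end{aligned}
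\]
Thus $\alpha=01\,\overline{100}$ and $\beta=100\,\overline{01}$, and
\[
\sum_{n=0}^\infty(\beta_n-\alpha_n)t^n
=1+\frac{t^4}{1-t^2}-t-\frac{t^2}{1-t^3}
=\frac{(1-t^2-t^3)^2}{(1+t)(1-t^3)} .
\]
Therefore $r^2+r^3=1$ and $p=(1-r)(r+1)=r^3$. The orbits of $p$ are
\[
U^-_{r,p}:\ r^3\mapsto r^2\mapsto r^3,\qquad\qquad
U^+_{r,p}:\ r^3\mapsto 1-r=r^5\mapsto r^4\mapsto r^3 .
\]
The discontinuity is periodic under both uniform systems, but under neither of $T^\pm$. So neither of $T^\pm$ is conjugate to either of $U^\pm_{r,p}$.

The step of \cite{BHV} that fails is Lemma 6.2, according to which $\pi_r(S^k\alpha)>p$ whenever $S^k\alpha$ is lexicographically greater than $\beta$. Here $S^2\alpha=\overline{100}$ is greater than $\beta$, but $\pi_r(S^2\alpha)=(1-r)/(1-r^3)=p$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AM} Ll. Alsed\`a and M. Misiurewicz, Semiconjugacy to a map of a constant slope, {\it Discrete Contin. Dyn. Syst. Ser. B} {\bf 20} (2015), 3403--3413.

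\bibitem{BHV} M. Barnsley, B. Harding and A. Vince, The entropy of an overlapping dynamical system, arXiv:1110.6692 (2011). Numbering and comments above refer to this preprint. A journal version appeared as: The entropy of a special overlapping dynamical system, {\it Ergodic Theory Dynam. Systems} {\bf 34} (2014), 483--500.

\bibitem{BSV} M. Barnsley, W. Steiner and A. Vince, Critical itineraries of maps with constant slope and one discontinuity, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 157} (2014), 547--565.

\bibitem{glendinning} P. Glendinning, Topological conjugation of Lorenz maps by $\beta$-transformations, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 107} (1990), 401--413.

\bibitem{GH} P. Glendinning and T. Hall, Zeros of the kneading invariant and topological entropy for Lorenz maps, {\it Nonlinearity} {\bf 9} (1996), 999--1014.

\bibitem{MT} J. Milnor and W. Thurston, On iterated maps of the interval, in {\it Dynamical Systems}, Lecture Notes in Math. {\bf 1342}, Springer, 1988, 465--563.

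\bibitem{oliveira} H. M. Oliveira, Homological reduction and entropy of discontinuous interval maps, arXiv:2611.03287 (2026).

\bibitem{parry} W. Parry, Symbolic dynamics and transformations of the unit interval, {\it Trans. Amer. Math. Soc.} {\bf 122} (1966), 368--378.

\bibitem{RT} H. H. Rugh and Tan Lei, Kneading with weights, arXiv:1407.5313 (2014).

\bibitem{SSV} T. Samuel, N. Snigireva and A. Vince, Embedding the symbolic dynamics of Lorenz maps, arXiv:1205.1197 (2012).

\end{thebibliography}

\end{document}
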